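\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}
\newtheorem{cl}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}

\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand*{\proof}{\noindent {\bf Proof}.\,\,}
\newcommand{\sat}{\mathrm{sat}}

\title{\bf Sparsest $\ell$-hamiltonian saturated $k$-uniform hypergraphs for all $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-uniform hypergraph is $\ell$-hamiltonian saturated if it has no spanning cycle with consecutive edges sharing exactly $\ell$ vertices, and is maximal with this property. Ruci\'nski and \.Zak conjectured that for all $k\ge3$ and $1\le\ell<k$ the sparsest such hypergraphs on $n$ vertices have $\Theta(n^\ell)$ edges. The conjecture remained open for $2\le\ell<(k-1)/3$. We complete its proof by a single construction which works for every $2\le\ell<k$. For $\ell\ge3$ the construction has at most $(2+o(1))\binom n\ell$ edges, whatever the value of $k$.
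\end{abstract}

\section{Introduction}

We write \emph{$k$-graph} for a $k$-uniform hypergraph and identify it with its set of edges. Let $1\le\ell<k$. An \emph{$(\ell,k)$-cycle} is a $k$-graph whose vertices can be arranged cyclically so that the edges are segments of length $k$, each obtained from the previous one by a shift of $k-\ell$ places. A $k$-graph is \emph{$\ell$-hamiltonian} if it contains a \emph{hamiltonian}, that is, spanning, $(\ell,k)$-cycle. This requires the number of vertices to be a multiple of $k-\ell$, which we always assume.

A $k$-graph $H$ is \emph{$\ell$-hamiltonian saturated} if it is not $\ell$-hamiltonian, while $H+e:=H\cup\{e\}$ is $\ell$-hamiltonian for every $k$-set of vertices $e\notin H$. Let $\sat(n,k,\ell)$ be the minimum size of such a $k$-graph on $n$ vertices. Clark and Entringer \cite{CE} showed that $\sat(n,2,1)=\lceil 3n/2\rceil$ for large $n$. The hypergraph question goes back to Katona and Kierstead \cite{kk} and Katona \cite{k-sur}. Ruci\'nski and \.Zak \cite[Proposition 2.1]{RZ} noted that
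\begin{equation}\label{lower}
\sat(n,k,\ell)=\Omega(n^\ell)
\end{equation}
and proposed the following conjecture (see \cite[Conjecture 1]{RZ4}).

\begin{cnj}\label{Con}
If $k\ge3$ and $1\le\ell\le k-1$, then $\sat(n,k,\ell)=\Theta(n^\ell)$.
\end{cnj}

\.Zak \cite{zak} proved it for $\ell=k-1$. Ruci\'nski and \.Zak proved it for $\ell=1$ and $\ell\ge0.8k$ in \cite{RZ}, for $\ell=k/2$ in \cite{RZ3}, for $(k-1)/3\le\ell<k/2$ in \cite{RZ4}, and very recently for all $\ell>k/2$ in \cite{RZ5}. In the last paper they also state their intention to treat $2\le\ell<k/2$ separately; we are not aware that this work has appeared. In the remaining range $2\le\ell<(k-1)/3$, the best upper bounds have been $O(n^{(k+\ell)/2})$ from \cite{RZ2} and $O(n^{k-2\ell-1})$ from \cite{RZ4}. For fixed $\ell$, both exponents grow linearly with $k$.

Our main result gives the conjectured exponent for every $\ell\ge2$.

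\begin{thm}\label{main}
For all fixed $2\le\ell<k$,
$$\sat(n,k,\ell)\le2\binom n\ell+O\left(n^{\ell-1}+n^2\right).$$
In particular, $\sat(n,k,\ell)=O(n^\ell)$, and if $\ell\ge3$, then $\sat(n,k,\ell)\le(2+o(1))\binom n\ell$.
\end{thm}

Together with \eqref{lower} and the result of \cite{RZ} that $\sat(n,k,1)=\Theta(n)$ for every $k\ge3$, this settles the conjecture.

\begin{cor}\label{all}
Conjecture \ref{Con} holds for all $k\ge3$ and $1\le\ell\le k-1$.
\end{cor}

The first new case is $(k,\ell)=(8,2)$, where the bound drops from $O(n^3)$ to $O(n^2)$. The proof of Theorem \ref{main} is self-contained, so it also gives a short new proof of the results for $\ell\ge2$ listed above.

From the papers of Ruci\'nski and \.Zak we take the general scheme: one finds a non-$\ell$-hamiltonian $k$-graph which becomes $\ell$-hamiltonian upon adding any $k$-set outside a small exceptional family, and extends it to a maximal one. As in their work, some of the exceptional sets are those forming few clusters in an auxiliary graph of bounded degree. The obstruction to hamiltonicity is different. The constructions in \cite{RZ4,RZ5} are built on a maximally non-hamiltonian graph. Ours consists of boundedly many long paths, in which a sparse set of vertices is exchangeable, and of edges attaching the ends of these paths to almost arbitrary $\ell$-sets. No cycle can have its long part in more than one of the paths, and this leaves it one edge short of being hamiltonian. The paths are kept apart by the switching argument of Sauer and Spencer \cite{SS}.

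\section{Construction}

Fix $2\le\ell<k$ and write
$$m=k-\ell,\qquad k=am+r,\quad\mbox{where}\quad a\ge1\quad\mbox{and}\quad 0\le r<m.$$
Since $r$ is also the remainder of $\ell$ modulo $m$,
\begin{equation}\label{rl}
r\le\ell,\qquad\mbox{and}\qquad r=\ell\ \mbox{ if and only if }\ \ell<m.
\end{equation}
Let $V$ be a set of $n$ vertices, where $n$ is a sufficiently large multiple of $m$, and put $T=n/m$. All implicit constants depend only on $k$ and $\ell$. Intervals $[p,q]$ consist of integers.

In this section we define the hypergraph and reduce Theorem \ref{main} to Lemmas \ref{nonham} and \ref{ham}, which are proved in Sections \ref{sec3} and \ref{sec4}. Two auxiliary propositions are proved in the Appendix.

\subsection{Windows and signed sets}

A hamiltonian $(\ell,k)$-cycle has $T$ edges, and
\begin{equation}\label{dist}
\mbox{two edges at cyclic distance $d$ share exactly $\max\{k-dm,0\}$ vertices.}
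\end{equation}
Thus two distinct edges share at most $\ell$ vertices, with equality only when they are consecutive. If $\ell<m$, then no vertex lies in three edges.

An \emph{arrangement} is a bijection $\pi:[1,n]\to V$. We call the elements of $[1,n]$ \emph{positions}. The \emph{windows} are the sets
$$W_j=[jm+1,jm+k],$$
with positions taken modulo $n$ and indices modulo $T$. For every arrangement $\pi$, the sets $\pi(W_j)$ form a hamiltonian $(\ell,k)$-cycle in the complete $k$-graph on $V$. The reflection $p\mapsto k+1-p\pmod n$ maps $W_j$ onto $W_{-j}$.

The $T-2a-1$ windows $W_j$ with $a<j<T-a$ are called \emph{inner}. They are ordinary subintervals of $[k+1,n]$, and so are disjoint from $W_0=[1,k]$. Set $\kappa=2k^2$. An inner window $W_j$ is \emph{low} if $j\le\kappa$, and \emph{high} if $j\ge T-\kappa$.

Fix disjoint sets $Z^+,Z^-\subset V$, together with subsets $S^\pm\subset Z^\pm$ and vertices $z^\pm\in S^\pm$, where
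$$|Z^+|=|Z^-|=2m-r+1,\qquad |S^+|=|S^-|=m.$$
Let $Z=Z^+\cup Z^-$.

\begin{df}\label{signed}\rm
A $k$-set $f\subset V$ is \emph{positive} if both of the following hold:
\begin{enumerate}
\item[(i)] either $S^+\subset f$, or $|f\cap S^+|\ge r+1$ and $|f\cap Z^+|\ge m+1$;
\item[(ii)] if $\ell<m$, then $z^+\in f$.
\end{enumerate}
\emph{Negative} sets are defined in the same way using $Z^-$, $S^-$ and $z^-$.
\end{df}

Every positive set has at least $m$ vertices in $Z^+$. Moreover, a cycle has room for only a few positive edges.

\begin{fact}\label{capacity}
The positive edges of a hamiltonian $(\ell,k)$-cycle lie in an interval of at most $a$ consecutive edges. The same is true of the negative edges.
\end{fact}

\proof Every positive set has at least $r+1$ vertices in $S^+$, because $m\ge r+1$. Hence two positive sets share at least $r+1$ vertices if one of them contains $S^+$. If neither does, they share at least $2(m+1)-|Z^+|=r+1$ vertices of $Z^+$. By \eqref{dist}, any two positive edges are therefore at cyclic distance at most $a-1$. As $T$ is large, the statement follows. \qed

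Call a set $F\subset Z$ \emph{admissible} if
$$|F|\le k-3,\qquad |F\cap Z^+|\le m,\qquad |F\cap Z^-|\le m,\qquad S^+\not\subset F,\qquad S^-\not\subset F.$$
The set $F$ will be the part of the added edge lying in $Z$, and the added edge will occupy $W_0$. The next proposition tells us where to put the vertices of $Z$.

\begin{pro}\label{place}
For every admissible $F$, the vertices of $Z$ can be assigned distinct positions so that the following hold.
\begin{enumerate}
\item[(a)] The set $F\cap Z^-$ occupies an initial segment of $W_0$, and $F\cap Z^+$ occupies a final segment of $W_0$. The set $Z^+\setminus F$ is placed in $[k+1,\kappa]$, and $Z^-\setminus F$ in $[n-\kappa+1,n]$.
\item[(b)] For every arrangement $\pi$ extending this assignment and every $i\in[1,a]$, the set $\pi(W_i)$ is positive and $\pi(W_{-i})$ is negative.
\item[(c)] An inner window holding a vertex of $Z^+$ is low, and an inner window holding a vertex of $Z^-$ is high.
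\item[(d)] An inner window holds at most $\ell$ vertices of $Z$. If it holds exactly $\ell$, then $\ell<m$ and one of these vertices is $z^+$ or $z^-$.
\end{enumerate}
\end{pro}

For each admissible $F$ we fix one such assignment and call it the \emph{$F$-placement}.

\subsection{Types and base arrangements}

Split $V\setminus Z$ into $4k^2$ parts whose sizes differ by at most one. A \emph{type} is a pair $\tau=(F,X)$, where $F$ is admissible and $X$ is a union of $k$ of the parts. The number $M$ of types depends only on $k$ and $\ell$.

Given a type $\tau=(F,X)$, let $h=k-|F|$. The \emph{slots} of $\tau$ are the positions
\begin{equation}\label{slots}
p_i=3k^3+2ki,\qquad i=1,\dots,|X|-h.
\end{equation}
Since $|X|\le n/(4k)+k$, all slots lie in $[3k^3,2n/3]$. In particular, the $F$-placement uses no slot. Distinct slots are at least $2k$ apart, so
\begin{equation}\label{oneslot}
\mbox{the union of two intersecting windows contains at most one slot.}
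\end{equation}
The \emph{free positions} of $\tau$ are its slots and the $h$ positions of $W_0$ not used by the $F$-placement. There are exactly $|X|$ of them.

A \emph{base arrangement} for $\tau$ is an arrangement $\beta_\tau$ which extends the $F$-placement and maps the free positions onto $X$. It defines a graph $G_\tau$ on $V$, in which distinct vertices $u,v$ are adjacent when
$$\left|\beta_\tau^{-1}(u)-\beta_\tau^{-1}(v)\right|\le\Delta:=5k^3.$$
Here positions are compared as integers in $[1,n]$.

\begin{pro}\label{pack}
One can choose a base arrangement for each type so that, whenever $\tau\ne\tau'$, every common edge of $G_\tau$ and $G_{\tau'}$ has both ends in $Z$.
\end{pro}

Fix such a choice and let $G=\bigcup_\tau G_\tau$. The maximum degree of $G$ is at most $2\Delta M=O(1)$. Finally, let
$$B=\bigcup_\tau\beta_\tau\big([k+1,2k]\cup[n-k+1,n]\big)\qquad\mbox{and}\qquad B^*=Z\cup B\cup N_G(B),$$
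where $N_G(B)$ is the set of vertices with a $G$-neighbour in $B$. Then $|B^*|=O(1)$.

\subsection{Main construction}

We define three $k$-graphs $H_1,H_2,H_3$ on $V$. For every type $\tau=(F,X)$ and every inner window $W_j$, the $k$-graph $H_1$ contains the following edges, said to have \emph{type} $\tau$ and \emph{level} $j$:
\begin{itemize}
\item if $W_j$ contains no slot of $\tau$, the single edge $\beta_\tau(W_j)$;
\item if $W_j$ contains a slot $p$ of $\tau$, all sets
$$\beta_\tau(W_j\setminus\{p\})\cup\{x\},\qquad\mbox{where}\quad x\in X\quad\mbox{and}\quad p-4k^3\le\beta_\tau^{-1}(x)\le p.$$
\end{itemize}
In the second case we say that $x$ \emph{fills} the slot. It is the only vertex of the edge which belongs to $X$. In the first case the edge is disjoint from $X$.

\begin{fact}\label{labels}
Every edge of type $\tau$ is a clique in $G_\tau$. Every edge of $H_1$ has a unique type and a unique level.
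\end{fact}

\proof Let $g$ have type $\tau=(F,X)$. The positions of its vertices in $\beta_\tau$ differ by at most $4k^3+k\le\Delta$, so $g$ is a clique in $G_\tau$. By Proposition \ref{place}(d), $g\not\subset Z$, so Proposition \ref{pack} shows that the type is unique. If $g$ has level $j$, then $\beta_\tau^{-1}(g\setminus X)$ is $W_j$ with its slot, if any, removed. By \eqref{oneslot}, different windows give different sets. \qed

An edge of $H_1$ is \emph{low} or \emph{high} if its window is. Let
\begin{align*}
H_2^+&=\{f:\ f\mbox{ is positive and every $g\in H_1$ with $|f\cap g|=\ell$ is low}\},\\
H_2^-&=\{f:\ f\mbox{ is negative and every $g\in H_1$ with $|f\cap g|=\ell$ is high}\},
\end{align*}
and $H_2=H_2^+\cup H_2^-$.

Call a $k$-set $e\subset V$ \emph{good} if $e\cap Z$ is admissible and $e\setminus B^*$ contains three vertices whose pairwise distances in $G$ are at least $3$. Let $H_3$ consist of all $k$-sets which are not good.

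\begin{ex}\rm
Let $k=8$ and $\ell=2$, so that $m=6$, $a=1$ and $r=2$. If a good set $e$ is disjoint from $Z$, then the cycle we shall build through $e$ has the form
$$\cdots\ \underbrace{\circ\,\circ\,\circ\,\circ\,\circ\,\circ}_{S^-}\ \underbrace{\bullet\,\bullet\,\bullet\,\bullet\,\bullet\,\bullet\,\bullet\,\bullet}_{e}\ \underbrace{\circ\,\circ\,\circ\,\circ\,\circ\,\circ}_{S^+}\ \cdots$$
The two neighbours of $e$ belong to $H_2$. The other $T-3$ edges belong to $H_1$, have a common type, and use each level once. A suitable type places the vertices of $e$ in $X$, so their absence from the long path affects only the slots.
\end{ex}

\subsection{Proof of Theorem \ref{main}}

We first count the exceptional sets.

\begin{cl}\label{count}
$|H_3|\le2\binom n\ell+O(n^{\ell-1}+n^2)$.
\end{cl}

\proof Let $e\in H_3$, and take a largest subset of $e\setminus B^*$ with pairwise $G$-distances at least $3$. Suppose it has at most two elements. Then $e$ lies in the union of $B^*$ and at most two balls of radius $2$ in $G$. This union has bounded size and can be chosen in $O(n^2)$ ways, so there are $O(n^2)$ such sets $e$.

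Otherwise $|e\cap Z|\le k-3$, and $e\cap Z$ is not admissible. Hence $e$ contains $S^+$ or $S^-$, or has at least $m+1$ vertices in $Z$. There are at most $2\binom n\ell$ sets of the former kind and $O(n^{\ell-1})$ of the latter. \qed

The theorem now follows from two lemmas.

\begin{lem}\label{nonham}
The $k$-graph $H_1\cup H_2$ has no hamiltonian $(\ell,k)$-cycle.
\end{lem}

\begin{lem}\label{ham}
If $e$ is good, then $H_1\cup H_2+e$ has a hamiltonian $(\ell,k)$-cycle.
\end{lem}

\noindent{\bf Proof of Theorem \ref{main}.} By Lemma \ref{nonham}, $H_1\cup H_2$ is contained in a maximal non-$\ell$-hamiltonian $k$-graph $H$ on $V$. By maximality, $H$ is $\ell$-hamiltonian saturated. By Lemma \ref{ham}, no good set is an edge of $H$. Thus $H\subseteq H_3$, and Claim \ref{count} gives the required bound. \qed

\section{Proof of Lemma \ref{nonham}}\label{sec3}

\subsection{Intersections of edges of $H_1$}

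We begin by determining which edges of $H_1$ can be consecutive on a cycle.

\begin{fact}\label{inter}
Let $g,g'\in H_1$ be distinct.
\begin{enumerate}
\item[(a)] If they have the same type and level, then their window contains a slot and $|g\cap g'|=k-1$.
\item[(b)] If they have the same type and $|g\cap g'|=\ell$, then their levels differ by at most one.
\item[(c)] If they have different types and $|g\cap g'|=\ell$, then $\ell<m$. Moreover, either $g$ is low and $z^+\in g\cap g'$, or $g$ is high and $z^-\in g\cap g'$.
\end{enumerate}
\end{fact}

\proof Part (a) is immediate from the definition of $H_1$.

For (b), let $(F,X)$ be the common type and $j,j'$ the levels. A common vertex of $g$ and $g'$ outside $X$ comes from a position in $W_j\cap W_{j'}$, and there is at most one common vertex in $X$. As $\ell\ge2$, the two windows intersect. If there is a common vertex in $X$, then both windows contain a slot, and by \eqref{oneslot} it is the same slot. In all cases,
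$$\ell=|g\cap g'|\le|W_j\cap W_{j'}|=k-|j-j'|m,$$
so $|j-j'|\le1$.

For (c), Fact \ref{labels} and Proposition \ref{pack} show that every pair of vertices of $g\cap g'$ lies in $Z$. As $\ell\ge2$, we get $g\cap g'\subset Z$. By Proposition \ref{place}(d), $g\cap g'=g\cap Z$, this set contains $z^+$ or $z^-$, and $\ell<m$. Proposition \ref{place}(c) completes the proof. \qed

\subsection{The structure of a hypothetical cycle}

Suppose that $C$ is a hamiltonian $(\ell,k)$-cycle in $H_1\cup H_2$. Let $I^+$ be the shortest interval of consecutive edges of $C$ containing $C\cap H_2^+$, and define $I^-$ likewise for $H_2^-$. These intervals may be empty and may overlap. By Fact \ref{capacity},
\begin{equation}\label{Ia}
|I^+|\le a\qquad\mbox{and}\qquad|I^-|\le a.
\end{equation}
If $I^+$ is nonempty, then its end-edges belong to $H_2^+$, and similarly for $I^-$.

All edges of $C\setminus(I^+\cup I^-)$ belong to $H_1$. A \emph{run} is a maximal interval of such edges which have a common type. For the moment we allow a run to be the whole of $C$. The runs partition $C\setminus(I^+\cup I^-)$.

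\begin{cl}\label{ends}
Let $g$ be an edge of a run $Q$, and let $f\notin Q$ be a neighbour of $g$ on $C$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $g$ is low and $f\in H_2^+$;
\item[(ii)] $g$ is low, $\ell<m$, and $z^+\in f\cap g$;
\item[(iii)] $g$ is high and $f\in H_2^-$;
\item[(iv)] $g$ is high, $\ell<m$, and $z^-\in f\cap g$.
\end{enumerate}
\end{cl}

\proof If $f\in I^+$, then $f$ is an end-edge of $I^+$, because $g\notin I^+$. So $f\in H_2^+$, and (i) holds by the definition of $H_2^+$. In the same way $f\in I^-$ gives (iii). Otherwise, by the maximality of $Q$, $f$ is an edge of $H_1$ whose type differs from that of $g$. Then Fact \ref{inter}(c) gives (ii) or (iv). \qed

\begin{cl}\label{levels}
The edges of a run $Q$ have distinct levels. Consequently, $|Q|\le T-2a-1$.
\end{cl}

\proof Suppose that $g,g'\in Q$ are distinct and have the same level $j$. By Fact \ref{inter}(a) they share $k-1$ vertices. If $m\ge2$, this contradicts \eqref{dist}. So let $m=1$.

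The window $W_j$ contains a slot $p$, filled in $g$ and $g'$ by distinct vertices $x$ and $x'$, respectively. Since $3k^3\le p\le2n/3$,
\begin{equation}\label{middle}
\kappa+k<j<T-\kappa-k.
\end{equation}
The edges of $C$ containing $x$ form an interval $J$ of $k$ edges. Walk along $J$ from $g$ in either direction. While we stay in $Q$, each step changes the level by at most one, by Fact \ref{inter}(b). By Claim \ref{ends} we can leave $Q$ only from a low or a high edge. Hence \eqref{middle} implies that $J\subset Q$ and that all levels in $J$ differ from $j$ by less than $k$.

Thus the window of each edge of $J$ meets $W_j$. It also contains a slot, because the edge contains $x$. By \eqref{oneslot} this slot is $p$. An edge of a given type is determined by its level and by the vertex filling its slot. So the $k$ edges of $J$ have distinct levels, and these are all the $k$ indices $i$ with $p\in W_i$. The same is true of the interval $J'$ of edges containing $x'$. Also $J\cap J'=\emptyset$, since an edge of $Q$ has at most one vertex filling a slot.

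As $k\ge3$, there is an edge $f\in J$ both of whose neighbours on $C$ are in $J$. Let $f'\in J'$ have the same level as $f$. Then $|f\cap f'|=k-1=\ell$, so $f'$ is a neighbour of $f$ by \eqref{dist}. This gives $f'\in J\cap J'$, a contradiction. \qed

In particular, every run misses at least three edges of $C$. It therefore has two end-edges, which may coincide, and two distinct neighbouring edges outside it. By Claim \ref{ends}, each end-edge is low or high.

\begin{cl}\label{across}
Every run has one low end-edge and one high end-edge.
\end{cl}

\proof Suppose that both end-edges $g,g'$ of a run $Q$ are low; the case of two high ones is symmetric. Let $f$ and $f'$ be the two neighbours of $Q$, adjacent to $g$ and $g'$, respectively. Each of the pairs $(g,f)$ and $(g',f')$ satisfies (i) or (ii) of Claim \ref{ends}.

If both satisfy (i), then the interval $I^+$ contains $f$ and $f'$ and avoids $Q$. Hence $C=Q\cup I^+$, and \eqref{Ia} and Claim \ref{levels} give $T\le(T-2a-1)+a$, which is false.

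So we may assume that $(g,f)$ satisfies (ii), that is, $\ell<m$ and $z^+\in f\cap g$. Then $z^+\in f'$ too. Indeed, in case (ii) this is part of the statement, and in case (i) it follows from Definition \ref{signed}(ii). Now $z^+$ lies in the three distinct edges $f,g,f'$ of $C$, which is impossible for $\ell<m$. \qed

\subsection{The length of the cycle}

\noindent{\bf Proof of Lemma \ref{nonham}.} By Claim \ref{across} and Fact \ref{inter}(b), every run has at least $T-2\kappa>T/2$ edges. So there is at most one run. By \eqref{Ia} and Claim \ref{levels},
$$T=|C|\le|I^+|+|I^-|+(T-2a-1)\le T-1,$$
a contradiction. \qed

\section{Proof of Lemma \ref{ham}}\label{sec4}

Let $e$ be good. Put $F=e\cap Z$ and $h=k-|F|\ge3$. The set $e\setminus Z$ meets at most $k$ of the parts of $V\setminus Z$, so there is a type $\tau=(F,X)$ with $e\setminus Z\subset X$. We shall rearrange the vertices of $X$ in $\beta_\tau$ so as to bring $e$ to the window $W_0$.

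\subsection{The order of the vertices of $e$}

\begin{fact}\label{order}
The set $e\setminus Z$ can be listed as $v_1,\dots,v_h$ so that $v_1,v_h\notin B^*$ and neither $v_1v_2$ nor $v_{h-1}v_h$ is an edge of $G$.
\end{fact}

\proof Let $u_1,u_2,u_3\in e\setminus B^*$ have pairwise $G$-distances at least $3$. If $h=3$, list them in any order. Otherwise pick a further vertex $w\in e\setminus Z$. It is adjacent to at most one $u_i$, so we may assume that $wu_3\notin G$. Begin the list with $u_1,u_2$ and end it with $w,u_3$. \qed

\subsection{Construction of the cycle}

Define an arrangement $\pi$ as follows. On the positions which are not free, $\pi$ agrees with $\beta_\tau$. The $h$ free positions of $W_0$ receive $v_1,\dots,v_h$, from left to right. The slots $p_1,p_2,\dots$ receive the vertices of $X\setminus e$, in the order in which these appear in $\beta_\tau$. Then $\pi(W_0)=e$, and by Proposition \ref{place}(a) the window $W_0$ reads
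\begin{equation}\label{W0}
F\cap Z^-,\quad v_1,\dots,v_h,\quad F\cap Z^+.
\end{equation}
It remains to check that every other window carries an edge of $H_1\cup H_2$.

\begin{cl}\label{innerok}
If $W_j$ is inner, then $\pi(W_j)\in H_1$.
\end{cl}

\proof Let $q_1<q_2<\cdots$ be the free positions. Then $q_1,\dots,q_h\in W_0$ and $q_{i+h}=p_i$. Since $X\setminus e$ is obtained from $X$ by deleting $h$ vertices, $\pi(p_i)=\beta_\tau(q_s)$ for some $s\in[i,i+h]$. By \eqref{slots}, we have $p_i-q_i=2kh\le2k^2$ if $i>h$, and $p_i-q_i\le p_h\le3k^3+2k^2$ if $i\le h$. In both cases
$$p_i-4k^3\le q_s\le p_i.$$
So every slot is filled by a vertex allowed in the definition of $H_1$. On the other positions of an inner window, $\pi$ agrees with $\beta_\tau$. \qed

\begin{cl}\label{outerok}
If $1\le i\le a$, then $\pi(W_i)\in H_2^+$ and $\pi(W_{-i})\in H_2^-$.
\end{cl}

\proof Let $f=\pi(W_i)$. By Proposition \ref{place}(b), $f$ is positive. Suppose that $|f\cap g|=\ell$ for some $g\in H_1$ which is not low. By Proposition \ref{place}(c), $g\cap Z^+=\emptyset$. As $f$ has at least $m$ vertices in $Z^+$, the set $R=f\setminus Z^+$ satisfies
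$$R\subset g\qquad\mbox{and}\qquad|R|=\ell\ge2.$$
By Fact \ref{labels}, $R$ is a clique in $G$. Since $W_i\subset[1,2k]$, the vertices of $R\setminus e$ occupy positions in $[k+1,2k]$, both in $\pi$ and in $\beta_\tau$. They belong to $B$, and they lie outside $X\cup Z$. Also $R\cap e$ is a final segment of the sequence obtained from \eqref{W0} by deleting $F\cap Z^+$. There are three cases.

If $R\subset e$, then $v_{h-1},v_h\in R$. These vertices are not adjacent in $G$, a contradiction.

If $R$ has vertices both in $e$ and outside $e$, then it contains $v_h$ and a vertex of $B$. Hence $v_h\in N_G(B)\subset B^*$, a contradiction.

If $R\cap e=\emptyset$, then any two vertices of $R$ lie outside $Z$ and are adjacent in $G_\tau$. By Fact \ref{labels} and Proposition \ref{pack}, $g$ has type $\tau$. Since $R\cap X=\emptyset$, the window of $g$ contains $\beta_\tau^{-1}(R)\subset[k+1,2k]$. So $g$ is low, again a contradiction.

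Thus $f\in H_2^+$. The proof for $\pi(W_{-i})$ is the mirror image of this one, with $Z^-$, $v_1$, $v_2$ and $[n-k+1,n]$ in place of $Z^+$, $v_h$, $v_{h-1}$ and $[k+1,2k]$. \qed

By Claims \ref{innerok} and \ref{outerok}, the sets $\pi(W_j)$ form a hamiltonian $(\ell,k)$-cycle in $H_1\cup H_2+e$. This proves Lemma \ref{ham}. \qed

\section{Concluding remarks}

We do not determine the leading constant. For comparison, here is the double count behind \eqref{lower}. In an $\ell$-hamiltonian saturated $k$-graph $H$, every non-edge meets at least two edges in exactly $\ell$ vertices, namely its neighbours on a cycle it creates. Hence
$$2\left(\binom nk-|H|\right)\le|H|\binom k\ell\binom{n-k}{k-\ell}.$$
Combined with Theorem \ref{main}, this gives, for all $3\le\ell<k$,
$$2\binom k\ell^{-2}-o(1)\le\frac{\sat(n,k,\ell)}{\binom n\ell}\le2+o(1).$$
It would be interesting to know whether the ratio converges. For $\ell=2$ our argument gives a much larger constant, because the $k$-sets forming at most two clusters in $G$ then contribute to the main term.

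The assumption $\ell\ge2$ is essential to our construction. Edges of different types may share a single vertex, and for $\ell=1$ this would allow a cycle to change type almost anywhere. That case is the only part of Corollary \ref{all} for which we rely on an earlier upper bound.

\section*{Appendix: Proofs of Propositions \ref{place} and \ref{pack}}

\noindent{\bf Proof of Proposition \ref{place}.} We describe the positions of $Z^+$. The set $Z^-$ is placed by the same rules, followed by the reflection $p\mapsto k+1-p\pmod n$. Let $t=|F\cap S^+|$, so that $0\le t\le m-1$.
\begin{enumerate}
\item Put $F\cap S^+$ on $[k-t+1,k]$, with $z^+$ at position $k$ if $z^+\in F$. Put the rest of $F\cap Z^+$ immediately to the left.
\item Put $S^+\setminus F$ on $[k+1,k+m-t]$, with $z^+$ at position $k+m-t$ if $z^+\notin F$.
\item If $t>r$, put $t-r+1$ vertices of $Z^+\setminus(S^+\cup F)$ on $[k+m-t+1,k+m-r+1]$. This is possible because $|Z^+\setminus S^+|=m-r+1$ and $F$ contains at most $m-t$ of these vertices.
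\item Put the remaining vertices of $Z^+$ at positions $3k,4k,5k,\dots$, one at each.
\end{enumerate}
At most $m-r+1\le k-1$ vertices remain for the last step, so all positions used are at most $k^2+k\le\kappa$. Inside $W_0$ the two placements do not collide, since $|F|<k$. This proves (a). Part (c) follows, because an inner window $W_j$ containing a position at most $\kappa$ has $j\le\kappa$.

For (b), note that $S^+$ occupies $[k-t+1,k+m-t]$. For $1\le i\le a$ the window $W_i$ ends at or after position $k+m$. For $i<a$ it begins at or before position $k-r-m+1$, so it holds $S^+$. The window $W_a=[k-r+1,2k-r]$ also holds $S^+$ if $t\le r$. If $t>r$, then $W_a$ contains the $m+1$ positions $[k-r+1,k+m-r+1]$, as $m<k$. All of them hold vertices of $Z^+$, and $m-t+r\ge r+1$ of them hold vertices of $S^+$. This verifies Definition \ref{signed}(i). If $\ell<m$, then $a=1$ and $W_1=[m+1,m+k]$ contains $[k,k+m]$, where $z^+$ is placed. This verifies Definition \ref{signed}(ii).

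For (d), by (c) and symmetry it suffices to count the vertices of $Z^+$. The first inner window is
$$W_{a+1}=[k+m-r+1,\,2k+m-r],$$
and it ends before position $3k$. It holds $r-t$ vertices of $Z^+$ if $t\le r$, and one if $t>r$. The later inner windows begin after all positions used in steps 1--3, so each holds at most one vertex of $Z^+$. By \eqref{rl}, no inner window holds more than $\ell$. If one holds exactly $\ell\ge2$, then it is $W_{a+1}$ and $r-t=\ell$. Hence $t=0$, $r=\ell$ and $\ell<m$. In this case $z^+$ is at position $k+m\in W_{a+1}$. \qed

\noindent{\bf Proof of Proposition \ref{pack}.} We use the switching argument of Sauer and Spencer \cite{SS}, treating the types one at a time. Let $\tau=(F,X)$ be the current type, and let $G'$ be the union of the graphs $G_{\tau'}$ already defined. Its maximum degree is at most $d:=2\Delta M$.

Given a base arrangement for $\tau$, call two vertices \emph{close} if their positions differ by at most $\Delta$. In particular, every vertex is close to itself. A \emph{conflict} is an edge of $G'$, not contained in $Z$, whose ends are close. Choose a base arrangement with the fewest conflicts, and suppose that it has a conflict $uv$, where $u\notin Z$.

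Let $Y$ be the one of the sets $X$ and $V\setminus(Z\cup X)$ which contains $u$. Both sets have size linear in $n$, so $|Y|>2d(2\Delta+1)$. Hence there is a vertex $w\in Y$ such that
\begin{itemize}
\item $w$ is not a $G'$-neighbour of any vertex close to $u$, and
\item $w$ is not close to any $G'$-neighbour of $u$.
\end{itemize}
The first condition gives $w\ne u$, because $v$ is close to $u$. It also gives $uw\notin G'$.

Exchange the positions of $u$ and $w$. The result is again a base arrangement for $\tau$. By the two conditions, no conflict now involves $u$ or $w$, and all other pairs are unaffected. So the number of conflicts has decreased, contrary to our choice. The chosen base arrangement therefore has no conflicts, as required. \qed

\end{document}
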